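\documentclass[11pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Maximum Erd\H{o}s-Ko-Rado sets of flags]{Maximum Erd\H{o}s-Ko-Rado sets of flags of arbitrary type and their phase transition}
\author{Claude}
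\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flag of type $J$ of $\ff_q^n$ is a chain of subspaces whose set of dimensions is $J$. The Kneser graph on these flags joins two of them when they are in general position, and the Erd\H{o}s-Ko-Rado problem asks for its largest independent sets. These are known for special types, often only when $q$ is large compared to $n$. Let $k$ be the maximum of $\min\{j,n-j\}$ over $j\in J$. Apart from finitely many pairs $(q,k)$, we determine the size and the structure of the largest independent sets for every type $J$ and every dimension $n$. No relation between $q$ and $n$ is assumed, and $q=2$ is allowed. The answer has a phase transition that cannot be seen for large $q$. If $k\ge2$ and $J$ contains $1$ and $n-1$, the structure of the largest sets changes at $n=(q^k-1)/(q-1)+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

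The theorem of Erd\H{o}s, Ko and Rado \cite{EKR} describes the largest families of pairwise intersecting sets of a given size. Its analogue for subspaces of a finite vector space is due to Hsieh \cite{Hsieh} and to Frankl and Wilson \cite{FW}. Subspaces are the flags with one element, and the same two questions, about size and about structure, can be asked for flags of any type.

Let $V=\ff_q^n$ and $\emptyset\ne J\subseteq\{1,\dots,n-1\}$. A \emph{flag of type $J$} is a chain $C=(C_j)_{j\in J}$ of subspaces with $\dim C_j=j$. For $J=\{1,\dots,n-1\}$ it is called a \emph{chamber}. Two flags $C,D$ of type $J$ are in \emph{general position} if $\dim(C_i\cap D_j)=\max\{0,i+j-n\}$ for all $i,j\in J$. An \emph{EKR-set} is a set of flags no two of which are in general position. The \emph{depth} of $J$ is
\[
k=\max_{j\in J}\min\{j,n-j\},
\]
and $J$ is \emph{balanced} if it contains both $k$ and $n-k$. Subspaces of dimension $1$ and $2$ are called points and lines. We put $[m]=(q^m-1)/(q-1)$ and measure a set $\F$ of flags of type $J$ by its \emph{mass}
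\[
w(\F)=[n]\cdot\frac{|\F|}{\text{number of flags of type $J$}}.
\]
There are two competing constructions.

\begin{example}\label{ex:cascade}
If $k\in J$, the flags with $P\le C_k$ for a fixed point $P$ form a \emph{star}. If $n-k\in J$, the flags with $C_{n-k}\le H$ for a fixed hyperplane $H$ form a \emph{dual star}. When $J$ is not balanced or $n=2k$, a \emph{cascade} is a star or a dual star. It has mass $[k]$.

Now let $J$ be balanced and $n>2k$. A flag $C$ with $P\le C_{n-k}$ and $P\not\le C_k$ has an image $C/P$ in $V/P$ of type
\[
J'=\{j\in J\mid j\le k\}\cup\{j-1\mid j\in J,\ j\ge n-k\},
\]
which is again balanced of depth $k$. Take the star of $P$ and add all such flags $C$ for which $C/P$ lies in a fixed cascade of $V/P$. The sets obtained in this way or in the dual way are the \emph{cascades} of type $J$. Their mass $c(n)$ is given by
\begin{equation}\label{eq:c}
c(2k)=[k],\qquad c(n)=[k]+\rho_n\,c(n-1),\qquad \rho_n=\frac{q^{n-k}-q^k}{q^{n-1}-1}.
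\end{equation}
\end{example}

\begin{example}\label{ex:stair}
Let $\{1,n-1\}\subseteq J$ and let $E$ be a chamber. The flags $C$ with $C_1\le E_i\le C_{n-1}$ for some $i$ form an EKR-set, which we call a \emph{staircase}. Its mass is
\[
s(n)=\frac{1+2q+3q^2+\dots+(n-1)q^{n-2}}{[n-1]}.
\]
\end{example}

Staircases were introduced by Blokhuis, Brouwer and G\"uven \cite{BBG}, who showed that they are the maximum EKR-sets of type $\{1,n-1\}$. This settles depth $1$. In larger depth the types have been studied one at a time: $\{2,3\}$ and $\{1,3\}$ for $n=5$ in \cite{BB,BBS}, the type $\{3,4\}$ for $n=7$ in \cite{MW}, chambers for $n=5$ in \cite{H1}, and recently $\{k,k+1\}$ for $n=2k+1$ in \cite{H2}. For chambers in even dimension, De Beule, Mattheus and Metsch \cite{DMM} found the maximum size from the eigenvalues of the Kneser graph. Heering, Lansdown and Metsch then used antidesigns to obtain the structure.

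\begin{thm}[\cite{HLM}]\label{thm:HLM}
Let $k\ge2$ and let $q$ be sufficiently large compared to $k$. Then the maximum EKR-sets of chambers of $\ff_q^{2k}$ are the stars and the dual stars.
\end{thm}

Our main result treats all types and all dimensions together. Its condition on $q$ does not depend on $n$, and it disappears when the depth is large.

\begin{thm}\label{thm:main}
There is an absolute constant $c_0$ with the following property. Let $J$ be a type of depth $k\ge2$ in $\ff_q^n$. Suppose that $q^{k-1}\ge c_0$, or that $\{1,n-1\}\subseteq J$ and $n\ge c_0$. Then every maximum EKR-set of flags of type $J$ is a cascade or a staircase.
\end{thm}

The independence number of the Kneser graph is thus obtained by comparing the masses in Examples \ref{ex:cascade} and \ref{ex:stair}. Lemma \ref{lem:numbers} below gives the following.

\begin{cor}\label{cor:main}
Assume the hypotheses of Theorem \ref{thm:main}.
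\begin{enumerate}[(a)]
\item If $\{1,n-1\}\not\subseteq J$ or $n\le[k]$, the maximum EKR-sets are the cascades.
\item If $\{1,n-1\}\subseteq J$ and $n\ge[k]+6$, the maximum EKR-sets are the staircases.
\end{enumerate}
\end{cor}

For instance, take $J=\{1,2,n-2,n-1\}$ and $q\ge c_0$. The cascades are the largest EKR-sets when $q\ge n-1$, and the staircases are the largest when $q\le n-7$. So for general types the answer for large $q$ is false over small fields, and the corollary locates the change. We have not computed $c_0$, and the finitely many pairs $(q,k)$ with $k\ge2$ and $q^{k-1}<c_0$ remain open except as stated in the theorem.

The proof shows that a large EKR-set either has much of its mass in one star, or is governed by its points and hyperplanes alone. Section \ref{sec:cells} does this with eigenvalues when $k$ is not small compared to $n$. Section \ref{sec:small} uses character sums when it is small, and Section \ref{sec:class} deduces the exact structure. Several ideas come from earlier work. The bound on point-hyperplane flags and its inductive proof go back to \cite{BBG}. Lemma \ref{lem:level} is a level-one inequality in the spirit of the hypercontractive inequalities of \cite{EKL,EvKL}. The removal of dense pieces is modelled on spread approximations \cite{KZ,IK}.

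\section{Preliminaries}

\begin{notation}
Throughout, $k\ge2$, $n\ge2k$ and $Q=q^{k-1}$. Let $\Omega$ be the set of flags of type
\[
I=\{1,\dots,k\}\cup\{n-k,\dots,n-1\},
\]
and put $C_0=0$ and $C_n=V$. Two flags of $\Omega$ are in general position exactly when $C_i\cap D_{n-i}=0$ for all $i\in I$, and we then call them \emph{opposite}. We identify a set of flags of type $J\subseteq I$ with the set of their extensions in $\Omega$. This preserves the mass and turns EKR-sets into EKR-sets.

Let $\mu$ be the uniform probability measure on $\Omega$, so that $w=[n]\mu$. The \emph{density} of $\F$ in $X$ is $\mu(\F\cap X)/\mu(X)$. We write $\{P\le C_j\}$ for the set of all $C\in\Omega$ with $P\le C_j$, and similarly for other conditions.
\end{notation}

We often use that $q^{m-1}\le[m]<2q^{m-1}$, and that a random subspace of codimension $i$ contains a given $e$-subspace with probability at most $q^{-ie}$. Counting arcs gives the following fact.
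\begin{enumerate}
\item[(T)] If any two vertices of a directed graph are joined by an arc and all out-degrees are at most $d-1$, then there are at most $2d-1$ vertices.
\end{enumerate}

\begin{lemma}\label{lem:numbers}
\begin{enumerate}[(a)]
\item Let $J$ be balanced and $n>2k$. Two flags of type $J$ in $\{P\le C_{n-k},\ P\not\le C_k\}$ are in general position if and only if their images in $V/P$ are. Cascades are EKR-sets with the masses stated in Example \ref{ex:cascade}.
\item We have $Q^{-1}-q^{k+1-n}\le\rho_n\le Q^{-1}$ and $[k]\le c(n)\le[k]\frac{Q}{Q-1}\le[k]+3$.
\item We have $s(n)=n-1-\frac1{q-1}+\frac{n-1}{q^{n-1}-1}$, so $n-2\le s(n)\le n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\le k$ and $j\ge n-k$, neither $\dim(C_i\cap D_j)$ nor its value in general position changes when we pass to $V/P$. In both spaces the remaining conditions of general position follow from those for $(i,j)=(k,n-k)$. This proves the equivalence. The flags in question have total mass $[n-k]-[k]=\rho_n[n-1]$, and all fibres of $C\mapsto C/P$ have the same size. None of these flags is in general position with a flag of the star of $P$. So (a) follows by induction. Parts (b) and (c) are direct calculations.
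\end{proof}

An incident point-hyperplane pair $(P,H)$ will simply be called a \emph{pair}. We need a stability version of the theorem of \cite{BBG}. Put $N(n)=[n-1]s(n)$, so that $N(n)=[n-1]+qN(n-1)$.

\begin{lemma}\label{lem:pairs}
Let $n\ge2$ and let $\K$ be a set of pairs such that any $(P,H),(P',H')\in\K$ satisfy $P\le H'$ or $P'\le H$.
\begin{enumerate}[(a)]
\item We have $|\K|\le N(n)$. If $|\K|>N(n)-q^{n-2}/4$, then $\K$ is contained in a staircase.
\item For a point $P$ that occurs in $\K$, let $U(P)$ be the intersection of all $H$ with $(P,H)\in\K$. At most $2[d]$ points have $\dim U(P)=d$. Each occurs in at most $[n-d]$ pairs, and these pairs have total mass at most $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $n=2$ is trivial. Let $n\ge3$ and assume that $\K$ is maximal. Then the points paired with a given hyperplane form a subspace. Choose $H$ such that this subspace $W$ has the largest dimension $e$. There are $[e]$ pairs with hyperplane $H$. A pair $(P,H')\in\K$ with $P\not\le H$ has $W\le H'\ne H$, so there are at most $([n-e]-1)q^{e-1}$ such pairs. These two numbers add up to $[n-1]$. The remaining pairs $(P,H')$ give pairs $(P,H'\cap H)$ of the space $H$, each with $q$ possible lifts. These form a set $\K'$ that satisfies the hypothesis in $H$. The bound follows by induction.

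Suppose that $|\K|>N(n)-q^{n-2}/4$. By induction $\K'$ lies in the staircase of a chamber $E_1<\dots<E_{n-2}$ of $H$, and fewer than $q^{n-2}/4$ lifts of this staircase are missing from $\K$. Let $(P,H')\in\K$ with $P\not\le H$. Assume that $E_r\not\le H'$ for some $r\le n-2$, and take $r$ minimal. Then $(P,H')$ is in general position with the $q^{r-1}(q^{n-r-1}-1)\ge q^{n-2}/2$ lifts $(P'',H'')$ that satisfy $P''\le E_r\le H''\ne H$, $P''\not\le H'$ and $P\not\le H''$. This is impossible, so $E_{n-2}\le H'$.

Hence every $(P,H')\in\K$ satisfies $P\le E_i\le H'$ for some $i\le n-2$, or $H'=P+E_{n-2}$. By the hypothesis all pairs of the second kind have the same hyperplane, which we take as $E_{n-1}$.

(b) Any two points occurring in $\K$ satisfy $P'\le U(P)$ or $P\le U(P')$. Now use (T) and $[d][n-d]\le2[n-1]$.
\end{proof}

\begin{notation}\label{not:regimes}
Theorem \ref{thm:main} will be proved by excluding sequences of counterexamples. Asymptotic statements refer to a sequence of parameters $(n,k,q)$, and we freely pass to subsequences. We distinguish three regimes.
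\begin{enumerate}[(I)]
\item $n\to\infty$ and $k\ge n^{2/3}$.
\item $n$ and $k$ are fixed, $n>2k$ and $q\to\infty$.
\item $n\to\infty$ and $k\le n^{2/3}$.
\end{enumerate}
In (I) and (III) the prime power $q$ may vary arbitrarily.
\end{notation}

\section{Cells and eigenvalues}\label{sec:cells}

\begin{notation}
For $i\in I\cup\{n\}$ let $i^-$ be its predecessor in $I\cup\{0\}$. The \emph{cells} of a point $P$ are the sets
\[
X_i(P)=\{P\le C_i,\ P\not\le C_{i^-}\}.
\]
They are the orbits on $\Omega$ of the stabilizer of $P$ in $\mathrm{GL}(V)$. The cells $X_i(H)$ of a hyperplane are defined dually. A cell with $i\le k$ is a \emph{star cell}, and its mass is $q^{i-1}$.

Inner products of real functions on $\Omega$ are taken with respect to $\mu$. We write $\EE_X$ and $\Var_X$ for mean and variance on a set $X$. For a function $v$ on points with sum zero put $(\iota_jv)(C)=\sum_{P\le C_j}v(P)$. Let $\mathcal E$ be the span of all $\iota_jv$ with $j\in I$. Let $(Tf)(C)$ be the mean of $f$ over the flags opposite to $C$.
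\end{notation}

The characteristic function of a cell lies in $\langle1\rangle\oplus\mathcal E$. For hyperplanes this holds because the characteristic function of $\{C_j\le H\}$ is an affine function of the number of points of $C_j\cap H$.

\begin{result}[\cite{Brouwer,DMM}]\label{res:eig}
The self-adjoint operator $T$ preserves $\mathcal E$, and $T^2=q^{-n}$ on $\mathcal E$. On the orthogonal complement of $\langle1\rangle\oplus\mathcal E$ its norm is at most $q^{1-n}$.
\end{result}

Indeed, the constituents of the permutation module on chambers are indexed by the partitions of $n$. The operator $T^2$ acts on a constituent as $q^{e-\binom n2}$, where $e$ is the sum of the contents of the partition. The space $\mathcal E$ is the component of $(n-1,1)$, and the next largest value of $e$ belongs to $(n-2,2)$.

For a non-empty set $\F\subseteq\Omega$ with characteristic function $f$, define $\theta(\F)\le1$ so that the projection of $f$ to $\mathcal E$ has squared norm $\theta(\F)\mu(\F)$. Then
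\begin{equation}\label{eq:split}
Tf=\mu(\F)+h+r,\qquad \|h\|^2=q^{-n}\theta(\F)\mu(\F),\qquad\|r\|^2\le q^{2-2n}\mu(\F),
\end{equation}
where $h\in\mathcal E$ and $r$ has mean zero on every cell.

\subsection{A single cell}

Part (b) of the next lemma uses the familiar comparison of a trace with a multiplicity, as in \cite{Gowers}.

\begin{lemma}\label{lem:cell}
Let $X=X_i(P)$.
\begin{enumerate}[(a)]
\item If $f$ is the characteristic function of $\F$, then $\EE_XTf\ge\frac12\mu(\F\cap\{P\not\le C_{n-i}\})$.
\item For $h\in\mathcal E$ we have $\Var_Xh\le3kq\|h\|^2$.
\item If an EKR-set $\F$ has density $x>0$ in $X$, then
\[
w(\F\cap\{P\not\le C_{n-i}\})\le64k(1-x)/x.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The \emph{position} of $P$ in a chamber $D$ is the least $j$ with $P\le D_j$. Take a random chamber $C$ in which $P$ has position $i$, and a random chamber $D$ in general position with it. Then $\EE_XTf=\EE f(D)$, and $D$ is uniform once the position of $P$ in it is given. In a basis adapted to $C$ and $D$, the point $P$ is spanned by $e_i+\sum_{l<i}\lambda_le_l$ with uniform $\lambda_l$. So for $l\le i$ it has position $n+1-l$ in $D$ with probability at least $q^{1-l}/2$. For a uniform chamber this probability is at most $q^{1-l}$.

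(b) For an orthonormal basis $(h_l)$ of $\mathcal E$, the function $\sum h_l^2$ is invariant under $\mathrm{GL}(V)$ and hence equal to $\dim\mathcal E\le2k([n]-1)$. This bounds the trace of the quadratic form $\Var_X$ on $\mathcal E$. An eigenspace of this form with positive eigenvalue is a module for the stabilizer of $P$ without non-zero fixed vectors. This stabilizer acts with rank $3$ on the points other than $P$, and the constituents have dimensions $1$, $[n-1]-1$ and $(q-1)[n-1]$. Hence every eigenvalue is at most $2k([n]-1)/([n-1]-1)\le3kq$.

(c) Let $f$ be the characteristic function of $\F\cap\{P\not\le C_{n-i}\}$ and let $y$ be its mean. The function $Tf$ vanishes on $\F\cap X$, so the Cauchy-Schwarz inequality gives $x(\EE_XTf)^2\le(1-x)\Var_XTf$. By (b), \eqref{eq:split} and $\mu(X)\ge1/[n]$,
\[
\Var_XTf\le2\Var_Xh+2[n]\|r\|^2\le(6k+4)q^{1-n}y.
\]
Since $\EE_XTf\ge y/2$, the claim follows.
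\end{proof}

\subsection{Layers}

\begin{notation}
Let $0<x\le1$. An \emph{$x$-layer} is a non-empty EKR-set $\LL\subseteq\Omega$ with two properties. Its density in every cell is at most $2x$. For some fixed $i$, it is a disjoint union of \emph{pieces} $\LL_P\subseteq X_i(P)$, each of density at least $x$ in its cell. Here $P$ runs over a set of points, or over a set of hyperplanes.
\end{notation}

\begin{lemma}\label{lem:layer}
If an $x$-layer $\LL$ satisfies $w(\LL)\ge2000n^2(1+k\theta(\LL)/x)$, then half of its mass lies in one star cell.
\end{lemma}

\begin{proof}
By duality we may assume that the pieces belong to points. Write $w=w(\LL)$ and $\theta=\theta(\LL)$, and apply \eqref{eq:split} to $\LL$. Call a piece \emph{good} if the mean of $r^2$ on it is at most $2q^{2-2n}$. The good pieces have total mass at least $w/2$. For a good piece $\LL_P$ with cell $X$, the function $Tf$ vanishes on $\LL_P$, so
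\[
\EE_XTf=\EE_Xh-\EE_{\LL_P}h-\EE_{\LL_P}r\le\sqrt{\Var_X(h)/x}+\sqrt2\,q^{1-n}.
\]
Lemma \ref{lem:cell} now gives
\[
w(\LL\cap\{P\not\le C_{n-i}\})\le2\sqrt{6k\theta w/x}+6\le w/(4n).
\]
Let $E$ be spanned by the points of the good pieces and put $e=\dim E$. Apply the last inequality to $e$ of these points that span $E$. It follows that the flags of good pieces with $E\le C_{n-i}$ have mass at least $w/4$.

For $i>k$ the cell $X_i(P)$ is disjoint from $\{P\le C_{n-i}\}$, so $i\le k$. For $C\in X_i(P)$ the subspace $C_{n-i}/P$ is then uniform of codimension $i$ in $V/P$. Therefore
\[
w/4\le[e]\,q^{i-1}q^{-i(e-1)}\le2q^{-(i-1)(e-2)}.
\]
This forces $e=1$, so there is only one good piece.
\end{proof}

To apply this lemma we have to bound $\theta(\LL)/x$. We use the following theorems of Edmonds.

\begin{result}[\cite{Ed1,Ed2}]\label{res:edmonds}
A finite family $Y$ of vectors contains two disjoint bases of its span if $|Y\setminus Z|\ge2(\rk Y-\rk Z)$ for all $Z\subseteq Y$. It is the union of two bases of its span if $|Z|\le2\rk Z$ for all $Z\subseteq Y$.
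\end{result}

\begin{lemma}\label{lem:level}
Let $\LL$ be an $x$-layer with characteristic function $f$. Put $y=\mu(\LL)$ and $\theta=\theta(\LL)$.
\begin{enumerate}[(a)]
\item For some $j\in I$, the projection $g=\iota_jv$ of $f$ to the image of $\iota_j$ satisfies $\|g\|^2\ge\theta y/(12k)$. If $d(P)$ is the density of $\LL$ in $\{P\le C_j\}$, then $d(P)-y=\kappa v(P)$, where $\kappa=\frac{[n]-[j]}{[n]-1}\in[\frac12,1]$.
\item For every integer $m\ge1$ we have $\theta\le kq^{O(m)}x^{1-1/m}$, with an absolute implied constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $i\le j$, counting pairs of points gives
\[
\langle\iota_iv,\iota_jv'\rangle=\frac{[i]([n]-[j])}{[n]([n]-1)}\sum_Pv(P)v'(P).
\]
Scale the maps $\iota_j$ to isometries $\bar\iota_j$. The coefficient then becomes $\gamma_{ij}=\sqrt{t_i/t_j}$ with $t_i=[i]/([n]-[i])$, and $\gamma_{ij}^2\le\frac12$ for $i<j$. The map $\bar\iota_1$ and the maps $(\bar\iota_j-\gamma_{ij}\bar\iota_i)/(1-\gamma_{ij}^2)^{1/2}$, for consecutive $i<j$ in $I$, are isometries whose images are orthogonal and span $\mathcal E$. Hence $\theta y\le6\sum_j\|\bar\iota_j^{\,*}f\|^2$, which gives the first claim. The second follows by averaging $g$ over $\{P\le C_j\}$.

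(b) By duality we may assume that $j\le k$. Regard $v$ as a function on the vectors of $V$ with $v(0)=0$. Let $\hat v(\xi)=\EE_zv(z)\chi(-\xi(z))$ for $\xi\in V^*$, where $\chi$ is a non-trivial additive character of $\ff_q$. Then $\hat v(0)=0$. If $\xi$ has kernel $H\neq V$, then $\hat v(\xi)=q^{1-n}\sum_{P\le H}v(P)$, and the density of $\LL$ in $\{C_j\le H\}$ is $y+\frac{[j]}{[n-1]}\sum_{P\le H}v(P)$. All densities of $\LL$ in unions of cells lie between $0$ and $2x$. With $\sigma^2=q^j\,\EE_zv(z)^2$ we therefore have
\[
|v|\le4x,\qquad|\hat v|\le4xq^{-j},\qquad\sigma^2\le2q\|g\|^2.
\]

Let $a\colon\ff_q^j\to V$ be a uniformly random linear map. We claim that every family $t_1,\dots,t_{2m}\in\ff_q^j$ of rank $e$ satisfies
\begin{equation}\label{eq:pattern}
\Big|\EE\prod_lv(at_l)\Big|\le q^{-je}\max_{1\le u\le m}\sigma^{2u}(4x)^{2m-2u}.
\end{equation}
The left side vanishes if the family is independent or contains $0$, so we exclude these cases. Choose a subfamily $Y$ that maximizes $|Y|-2\rk Y$. Let $Y'$ consist of the other vectors, taken modulo the span of $Y$, and put $b=|Y'|-\rk Y'$. By Result \ref{res:edmonds}, $Y$ contains two disjoint bases, and $Y'$ has two bases with disjoint complements. The first fact and the Cauchy-Schwarz inequality give
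\[
\EE\prod_{l\in Y}|v(at_l)|\le(\sigma^2q^{-j})^{\rk Y}(4x)^{|Y|-2\rk Y}.
\]
Now fix $a$ on the span of $Y$ and expand the remaining factors in characters. Their conditional mean has absolute value at most $\sum\prod_{l\in Y'}|\hat v(\xi_l)|$, where the sum is over the solutions of $\sum_{l\in Y'}\xi_l\otimes t_l=0$ modulo the span of $Y$. The $b$ entries $\xi_l$ outside any basis of $Y'$ parametrize these solutions. By Cauchy-Schwarz and Parseval, the sum is at most
\[
(\sigma^2q^{-j})^b(4xq^{-j})^{|Y'|-2b}=q^{-j\rk Y'}\sigma^{2b}(4x)^{|Y'|-2b}.
\]
This proves \eqref{eq:pattern}, with $u=\rk Y+b\ge1$.

There are at most $q^{je+O(m^2)}$ families of rank $e$. With probability at least $\frac14$ the map $a$ is injective, and then $\sum_tv(at)$ is $q-1$ times the value of $g$ at its image. Summing \eqref{eq:pattern} gives $\EE g^{2m}\le q^{O(m^2)}\|g\|^{2u}x^{2m-2u}$ for some $1\le u\le m$. By H\"older's inequality, $\|g\|^{4m}=\langle f,g\rangle^{2m}\le y^{2m-1}\EE g^{2m}$. As $y\le2x$, we obtain
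\[
(\|g\|^2/y)^{2m-u}\le q^{O(m^2)}x^{2m-u-1},
\]
and (b) follows from (a).
\end{proof}

\begin{prop}\label{prop:conc}
In regimes {\rm(I)} and {\rm(II)}, an EKR-set $\F\subseteq\Omega$ with $w(\F)\ge Q^{1-o(1)}$ has mass at least $Q^{1-o(1)}$ in some star cell.
\end{prop}

\begin{proof}
Let $x$ run through those of the numbers $\frac12,\frac14,\dots$ that are at least $q^{-2n}$. For each $x$, as long as the current set has density at least $x$ in some cell, remove its intersection with that cell. This splits $\F$ into $O(n^2\log q)=Q^{o(1)}$ layers and a rest of mass $o(1)$. So some $x$-layer $\LL$ has $w(\LL)\ge Q^{1-o(1)}$. We use the notation of Lemma \ref{lem:level}.

In regime (I), the choice $m=\lceil\sqrt n\rceil$ gives $\theta/x\le q^{O(\sqrt n)}=Q^{o(1)}$, and Lemma \ref{lem:layer} applies.

In regime (II) we may assume that Lemma \ref{lem:layer} does not apply, so that $\theta/x\ge Q^{1-o(1)}$. From
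\[
0=\langle f,Tf\rangle\ge y^2-q^{-n/2}\theta y-q^{1-n}y
\]
we get $\theta\ge q^{n/2}y/2$. Take $j$ as in Lemma \ref{lem:level}(a), where $j\le k$ by duality. Since $\|g\|^2=\langle f,g\rangle$ and $v\le2d$, the mean of $\sum_{P\le C_j}d(P)$ on $\LL$ is at least $\theta/(24k)$. As $d\le2x$, this forces $j=k$.

Let $Z$ be the set of points with $d(P)\ge\theta/(48k[k])$. The mean of $d$ is $y$, so $Z$ contains a proportion $\zeta=O(q^{k-1-n/2})$ of all points. The mean number of points of $Z$ in $C_k$, for $C\in\LL$, is at least $\theta/(96kx)\ge q^{-o(1)}[k]$. Call a $k$-subspace \emph{rich} if it has at least $\theta/(192kx)$ points in $Z$. Then $C_k$ is rich for a proportion $q^{-o(1)}$ of $\LL$. A proper subspace of a $k$-subspace has only $O([k]/q)$ points. So a rich subspace is spanned by $q^{-o(1)}[k]^k$ ordered $k$-tuples from $Z$, and the proportion of rich $k$-subspaces is at most $q^{o(1)}\zeta^k$. Hence
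\[
q^{k-n-o(1)}\le\mu(\LL\cap\{C_k\text{ rich}\})\le\mu(\{C_k\text{ rich}\})\le q^{k-n-(k-2)(n-2k)/2+o(1)}.
\]
It follows that $k=2$ and that all four terms are $q^{2-n+o(1)}$.

Let $\Lambda$ be the set of lines $\ell$ such that $\LL$ has density at least $q^{-1/4}$ in $\{C_2=\ell\}$. By the last display, $\LL\cap\{C_2\in\Lambda\}$ has mass at least $Q^{1-o(1)}$, and $|\Lambda|\ge q^{n-2-o(1)}$. Random flags on two skew lines are opposite with probability $1-O(1/q)$, so the lines of $\Lambda$ meet pairwise. Since $n\ge5$, they are too many to lie in a plane. They therefore share a point $P$, and $X_1(P)$ or $X_2(P)$ is the required cell.
\end{proof}

\section{Types of small depth}\label{sec:small}

In this section we are in regime (III). We put $\eps=q^{-n/100}$ and write $A\lesssim B$ for $A\le q^{o(n)}B$. This notation absorbs factors $q^{O(k)}$ and powers of $n$.

\subsection{Frames}

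\begin{notation}
A \emph{frame} consists of an injective linear map $a\colon\ff_q^k\to V$ and a surjective linear map $\varphi=(\varphi_1,\dots,\varphi_k)\colon V\to\ff_q^k$ with $\varphi a=0$. It determines the flag with $C_i=\langle ae_1,\dots,ae_i\rangle$ and $C_{n-i}=\ker\varphi_1\cap\dots\cap\ker\varphi_i$ for $i\le k$. We identify a set of flags with the set of its frames and extend $\mu$ and $w$ accordingly. Call a square matrix \emph{regular} if all its leading principal minors are non-zero. Two frames are opposite exactly when both matrices
\[
M=\varphi a'\qquad\text{and}\qquad M'=\varphi'a
\]
are regular. The \emph{level} of a non-zero row or column of length $k$ is the index of its last non-zero entry.

Let $R$ be a space of columns and $S$ a space of rows. A \emph{restriction} of \emph{shape} $(R,S)$ and \emph{order} $d=\dim R+\dim S$ is a non-empty set of frames obtained by prescribing $at$ for $t\in R$ and $s\varphi$ for $s\in S$. Its measure lies between $q^{-dn}$ and $q^{-dn+O(dk)}$. For a set $\G$ of frames put
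\[
x_d(\G)=q^{dn}\max\mu(\G\cap\mathcal R)\le q^{O(dk)},
\]
where $\mathcal R$ runs over the restrictions of order $d$.
\end{notation}

If $t$ has level $i$, then a set of flags has the same density in the restriction $\{at=z\}$ as in the cell $X_i(\langle z\rangle)$.

\begin{lemma}\label{lem:regular}
\begin{enumerate}[(a)]
\item If the column $t$ has level $i$ and the column $u$ satisfies $(u_1,\dots,u_i)\ne0$, then $Mt=u$ for some regular $M$.
\item If a non-zero row $s$ and a non-zero column $t$ are not both of level $1$, then $sMt$ takes all values as $M$ runs over the regular matrices.
\item A first row and a first column with the same non-zero first entry extend to a regular matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
The regular matrices are the products of an invertible lower and an invertible upper triangular matrix. For (a), let $u_l$ be the first non-zero entry of $u$. An upper triangular matrix maps $t$ to $e_l+e_i$, or to $e_i$ if $l=i$, and a lower triangular one maps this to $u$. For (b) we may assume, after transposing, that $t$ has level at least $2$. Every affine hyperplane $\{u\mid su=\lambda\}$ contains a vector with $(u_1,u_2)\ne0$, so (a) applies. For (c), make the Schur complement of the first entry the identity.
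\end{proof}

\begin{lemma}\label{lem:mixing}
Let $\G,\G'$ be non-empty subsets of restrictions of shapes $(R,S)$, $(R',S')$ and orders $e,e'\le2$. Put $g=q^{en}\mu(\G)$ and $g'=q^{e'n}\mu(\G')$. Suppose that the \emph{boundary}
\[
M|_{R'},\qquad(sM)_{s\in S},\qquad M'|_R,\qquad(sM')_{s\in S'}
\]
is constant on $\G\times\G'$, and that
\begin{equation}\label{eq:mix}
x_{e+d}(\G)\,x_{e'+d}(\G')\le q^{d(n-10k)}gg'\qquad\text{for all }d\ge1.
\end{equation}
Then every pair of matrices with this boundary occurs as $(M,M')$ on $\G\times\G'$. Condition \eqref{eq:mix} holds if $gg'\ge\eps^{50}$ and $n$ is large.
\end{lemma}

\begin{proof}
Choose the two frames independently and uniformly. Then $(M,M')$ lies in a fixed coset of the group of pairs with zero boundary. A non-trivial character of this group has the form
\[
\chi\Big(\sum_{l=1}^{d_1}s_lMt'_l+\sum_{l=1}^{d_2}s'_lM't_l\Big),\qquad d=d_1+d_2\ge1,
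\]
where the families $s_l,t_l,s'_l,t'_l$ are independent modulo $S,R,S',R'$ respectively. Its argument is a non-degenerate pairing of the independent random vectors $Z=(s_l\varphi,at_l)$ and $Z'=(a't'_l,s'_l\varphi')$, which lie in spaces of dimension $dn$. No value of $Z$ has probability above $q^{-dn}x_{e+d}(\G)/g$, and likewise for $Z'$. The character matrix of the pairing has norm $q^{dn/2}$. So the mean of the character has absolute value at most
\[
\big(q^{-dn}x_{e+d}(\G)\,x_{e'+d}(\G')/(gg')\big)^{1/2}\le q^{-5dk}.
\]
There are at most $(d+1)q^{2dk}$ characters with a given $d$. The bounds therefore sum to less than $1$, and Fourier inversion shows that every element of the coset has positive probability. The last statement follows from $x_d\le q^{O(dk)}$.
\end{proof}

\begin{cor}\label{cor:oneside}
Let $t$ have level $i$, let $\emptyset\ne\G\subseteq\{at=z\}$ and put $g=q^n\mu(\G)$. If no frame of $\F$ is opposite to a frame of $\G$, then
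\[
w(\F\cap\{z\notin C_{n-i}\})\lesssim g^{-1}\max\{x_2(\G)x_1(\F),\ q^{-n}x_2(\F),\ q^{-2n}\}.
\]
\end{cor}

\begin{proof}
Let $\G'$ be the largest part of $\F\cap\{z\notin C_{n-i}\}$ on which $\varphi'(z)$ is constant. It is at least a proportion $q^{-k}$ of this set. By Lemma \ref{lem:regular}(a), the boundary of $\G\times\G'$ extends to two regular matrices. So \eqref{eq:mix} fails for some $d$, which gives the bound.
\end{proof}

\subsection{Sets without dense cells}

\begin{lemma}\label{lem:spread}
An EKR-set $\F$ of frames with $x_2(\F)\le\eps^3$ has $w(\F)\lesssim\eps$.
\end{lemma}

\begin{proof}
We delete frames in rounds and stop as soon as the measure is below $\eps q^{-n}$. At the start of a round, let $E$ be the intersection of the hyperplanes $C_{n-1}$ and $E'$ the span of the points $C_1$ of the current set. First delete the frames with $C_k\cap E\ne0$. They have $at\in E$ for some $t\ne0$, and $\varphi_1$ vanishes on $E$. So they lie in at most $q^{k+n}$ restrictions of order $2$ and have mass $\lesssim\eps^3$. Dually, delete the frames with $C_{n-k}+E'\ne V$.

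Let $\F'$ be what is left, and let $\G$ be its intersection with a restriction of order $1$ that attains $x_1(\F')$. By duality assume that this restriction is $\{at=z\}$. Then $z\notin E$ and $q^n\mu(\G)=x_1(\F')\ge\mu(\F')\ge\eps q^{-n}$. By Corollary \ref{cor:oneside}, the frames of $\F'$ with $z\notin C_{n-1}$ have mass $\lesssim\eps^2$. Delete them as well.

Each round enlarges $E$ or, in the dual case, reduces $E'$. So there are $O(n)$ rounds, and the claim follows.
\end{proof}

The \emph{fibre} of a pair $(P,H)$ is the set $\{C_1=P,\ C_{n-1}=H\}$.

\begin{lemma}\label{lem:nodense}
If an EKR-set $\F\subseteq\Omega$ has density less than $\eps^6$ in every fibre and in every star cell, then $w(\F)\lesssim\eps$.
\end{lemma}

\begin{proof}
We have $x_1(\F)\lesssim\eps^6$. As long as the current set meets a restriction of order $2$ in measure at least $\eps^3q^{-2n}$, remove this intersection and call it a \emph{block}. By Lemma \ref{lem:spread} the rest has mass $\lesssim\eps$. There are $q^{O(k)}$ shapes, so it suffices to show that the blocks of one shape $(R,S)$ have total mass at most $\eps$. Assume that they do not. By the condition on fibres, this is not the shape that prescribes $ae_1$ and $\varphi_1$.

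Let $\G$ be a block. Consider the characters
\begin{equation}\label{eq:char}
\chi\Big(\sum_ls_l\varphi(z_l)+\sum_l\psi_l(at_l)\Big),\qquad0\ne z_l\in V,\quad0\ne\psi_l\in V^*,
\end{equation}
with one or two terms in total, where the $s_l$ are independent modulo $S$ and the $t_l$ modulo $R$. For fixed $s_l$ and $t_l$, Parseval's identity shows that the squared absolute values of their means on $\G$ sum to $\lesssim\eps^{-3}$. Call a vector or linear form \emph{special} for $\G$ if it occurs in a character \eqref{eq:char} whose mean on $\G$ has absolute value at least $q^{-3k}$. There are $\lesssim\eps^{-3}$ special vectors and forms. So the blocks $\G'$ whose prescribed spaces $a'(R)$ or $S\varphi'$ contain one of them have total mass $\lesssim\eps^{-3}x_1(\F)\lesssim\eps^3$. By choosing two blocks at random in proportion to their mass, we find $\G$ and $\G'$ such that neither prescribes anything special for the other.

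The entries $sMt$ and $sM't$ with $s\in S$ and $t\in R$ are constant on $\G\times\G'$. Non-zero $s$ and $t$ occur here only if $\dim R=\dim S=1$. By Lemma \ref{lem:regular}(b) there are regular matrices $M_0,M'_0$ with these entries. The part $\big(M|_R,(sM')_{s\in S}\big)$ of the boundary depends only on the frame in $\G$. Subject to the constant entries, it ranges over a coset of a group of order at most $q^{2k}$. The non-trivial characters of this group have the form \eqref{eq:char} with $z_l\in a'(R)$ and $\psi_l\in S\varphi'$, so their means are smaller than $q^{-3k}$ in absolute value. Hence this part of the boundary agrees with that of $(M_0,M'_0)$ on a proportion at least $q^{-2k}/2$ of $\G$. The same holds for $\G'$ and the other part. Lemma \ref{lem:mixing}, applied to these two subsets, gives opposite frames in $\F$, a contradiction.
\end{proof}

\subsection{Heavy pairs}

\begin{notation}\label{not:heavy}
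Let $\F\subseteq\Omega$ be an EKR-set. A pair is \emph{heavy} if $\F$ has density at least $\eps^6$ in its fibre. Let $\K$ be the set of heavy pairs, which we identify with the union of their fibres. The \emph{light part} of $\F$ is $\F^\circ=\F\setminus\K$.
\end{notation}

\begin{lemma}\label{lem:heavy}
\begin{enumerate}[(a)]
\item The set $\K$ is an EKR-set. In particular $w(\K)\le s(n)$.
\item If $\G\subseteq\F^\circ$ has mass at most $w^*$ in every star cell, then $w(\G)\le2k(w^*+16)+o(1)$.
\item If $\G\subseteq\F$ and membership in $\G$ does not depend on $C_1$, or does not depend on $C_{n-1}$, then $w(\G)\le2w(\G\cap\F^\circ)+8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that two heavy pairs are in general position. Choose for each a restriction that prescribes $ae_1$ and $\varphi_1$. Inside them pass to the largest parts of $\F$ on which the boundary is constant, which loses a factor of at most $q^{2k}$ each. Lemma \ref{lem:regular}(c) and Lemma \ref{lem:mixing} then give opposite flags in $\F$.

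(b) Call a star cell \emph{dense} if $\G$ has density at least $\eps^6$ in it. By Lemma \ref{lem:nodense}, the part of $\G$ outside the dense cells has mass $o(1)$. Cells with $i=1$ are unions of fibres and so are not dense.

Fix $2\le i\le k$ and consider the points $P$ for which $X_i(P)$ is dense. For two such points write $P\to P'$ if $\G\cap\{P'\not\le C_{n-i}\}$ has density at most $\eps^7$ in $X_i(P)$. Then $P\to P'$ or $P'\to P$. Otherwise we make the boundary constant as in (a), and Lemma \ref{lem:regular}(a) and Lemma \ref{lem:mixing} give opposite flags.

Let $E_P$ be spanned by $P$ and all $P'$ with $P\to P'$, and put $e=\dim E_P$. As $n\eps^7\le\eps^6/2$, at least half of $\G\cap X_i(P)$ satisfies $E_P\le C_{n-i}$. Hence $w(\G\cap X_i(P))\le2q^{i-1-i(e-1)}$. By (T), at most $2[e]-1$ points have a given value of $e$. So the mass of $\G$ in the dense cells $X_i(P)$ is at most
\[
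w^*+\sum_{e\ge2}8q^{-(i-1)(e-2)}\le w^*+16.
\]
The same holds for hyperplanes, and we sum over $i$.

(c) By duality assume that membership does not depend on $C_{n-1}$. Split $\G$ into classes of $q+1$ flags that differ only in $C_{n-1}$. The classes with at most one member in $\K$ have mass at most $2w(\G\cap\F^\circ)$. The flags of the other classes satisfy $U(C_1)\le C_{n-2}$, in the notation of Lemma \ref{lem:pairs}(b). Their mass is at most $\sum_{d\ge1}2[d]q^{-2(d-1)}\le8$.
\end{proof}

\begin{prop}\label{prop:stair}
In regime {\rm(III)}, let $\F\subseteq\Omega$ be an EKR-set with $w(\F)\ge s(n)$ and $w(\F^\circ)=o(n)$. Then $\F$ is a staircase when $n$ is large.
\end{prop}

\begin{proof}
By Lemma \ref{lem:heavy}(a) we have $w(\K)=n-o(n)$ and $w(\K\setminus\F)=o(n)$. Remove from $\K$ the pairs $(P,H)$ with $\dim U(P)<0.07n$ and those with the dual property. By Lemma \ref{lem:pairs}(b), the remaining set $\K_0$ has $w(\K_0)\ge0.44n-o(n)$, and its density in each cell with $i=1$ is $\lesssim\eps^7$. On a star cell with $i\ge2$, the pair $(C_1,C_{n-1})$ is uniform on a set of $[n-1]([n-1]-1)$ pairs, so $\K_0$ has density $\lesssim q^{-n}$ there. Thus $x_1(\K_0)\lesssim\eps^7$.

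Assume that $\F$ has density at least $\eps^6$ in a star cell $X_i(P)$ with $i\ge2$. By Corollary \ref{cor:oneside}, the flags of $\F\cap\K_0$ with $P\not\le C_{n-2}$ have mass $\lesssim\eps$. The set $\{P\le C_{n-2}\}$ has density at most $1/q$ in every fibre whose point is not $P$, and the other fibres have total mass $1$. So $w(\F\cap\K_0)\le w(\K_0)/2+2$, which contradicts $w(\K\setminus\F)=o(n)$. Cells of hyperplanes are excluded dually.

Lemma \ref{lem:nodense} now gives $w(\F^\circ)\lesssim\eps$. Hence $w(\K)\ge s(n)-o(1)$, and by Lemma \ref{lem:pairs}(a) the set $\K$ lies in the staircase $\K^*$ of a chamber $E$. Moreover $w(\K^*\setminus\F)\le w(\F^\circ)\lesssim\eps$.

Let $D\notin\K^*$ and let $r$ be minimal with $E_r\not\le D_{n-1}$. Then $E_r\cap D_{n-1}=E_{r-1}$, so $D_1\not\le E_r$. Among the pairs $(P,H)$ with $P\le E_r\le H$, exactly $q^{n-2}$ are in general position with $(D_1,D_{n-1})$, and they have mass at least $\frac12$. In the fibre of such a pair, the flags opposite to $D$ have density at least $(1-1/q)^{2k-2}$, as one sees by choosing $C_2,C_{n-2},C_3,\dots$ in turn. So $D$ is opposite to a subset of $\K^*$ of mass at least $4^{-k}$. This exceeds $w(\K^*\setminus\F)$, so $D\notin\F$. Hence $\F\subseteq\K^*$, and equality follows from $w(\F)\ge s(n)$.
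\end{proof}

\section{Classifying maximum EKR-sets of flags}\label{sec:class}

In this section $\F$ is a maximum EKR-set of a type $J$ of depth $k$. Thus $w(\F)\ge[k]$, and $w(\F)\ge s(n)$ if $\{1,n-1\}\subseteq J$. In regime (III) the light part $\F^\circ$ is defined by Notation \ref{not:heavy}. In regimes (I) and (II) we put $\F^\circ=\F$. When $Q\to\infty$ we have $k=Q^{o(1)}$, so Proposition \ref{prop:conc} and Lemma \ref{lem:heavy}(b) give the following in all three regimes.
\begin{enumerate}
\item[($*$)] If $\G\subseteq\F^\circ$ and $w(\G)/Q$ is bounded away from $0$, then $\G$ has mass at least $Q^{1-o(1)}$ in some star cell.
\end{enumerate}

\begin{prop}\label{prop:star}
Suppose that $Q\to\infty$ and that $w(\F^\circ)/Q$ is bounded away from $0$. Then eventually, and up to duality, $k\in J$ and there is a point $P$ with
\[
\{P\le C_k\}\subseteq\F\subseteq\{P\le C_{n-k}\}.
\]
If $J$ is not balanced, then $\F=\{P\le C_k\}$.
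\end{prop}

\begin{proof}
By ($*$) and duality, $\F$ has mass at least $Q^{1-o(1)}$ in a star cell $X_i(P)$. Then $q^{i-1}=Q^{1-o(1)}$, in particular $i\ge2$, and the density of $\F$ in this cell is $Q^{-o(1)}$. By Lemma \ref{lem:cell}(c),
\begin{equation}\label{eq:out}
w(\F\cap\{P\not\le C_{n-i}\})\le Q^{o(1)}.
\end{equation}

Put $\mathcal S=\{P\le C_k\}$ and $\mathcal Y=\{P\le C_{n-i}\}\setminus\mathcal S$. We claim that $\mathcal Y$ has density at most $q^{1-i}$ in every star cell and in every fibre. It is disjoint from the star cells of $P$. For any other star cell, the orbit of $P$ under the stabilizer of the defining point or hyperplane has at least $[n-1]$ points, so the density is at most $[n-i]/[n-1]$. In the fibre of $(P',H)$ the density is zero unless $P'\ne P\le H$, and then it is at most $([n-i]-1)/([n-1]-1)$. This proves the claim.

So $\mathcal Y$ has mass at most $Q^{o(1)}$ in every star cell, and ($*$) shows that $w(\F^\circ\cap\mathcal Y)=o(Q)$. In regime (III) we must also consider the heavy pairs. If $\{1,n-1\}\subseteq J$, then $w(\K\cap\mathcal Y)\le q^{1-i}s(n)=o(w(\F))$. Otherwise Lemma \ref{lem:heavy}(c) applies to $\F\cap\mathcal Y$. Together with \eqref{eq:out} we obtain $w(\F\setminus\mathcal S)=o(w(\F))$ in all cases. Since $w(\F)\ge[k]=w(\mathcal S)$, both $\F\setminus\mathcal S$ and $\mathcal S\setminus\F$ have mass $o(Q)$. In particular the density $x$ of $\F$ in $X_k(P)$ tends to $1$.

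If $k\notin J$, then $n>2k$ and membership in $\F$ does not depend on $C_k$. So $\F$ also has density $x$ in $X_{n-k}(P)$. This cell is disjoint from $\mathcal S$ and has mass at least $q^k$, a contradiction. Hence $k\in J$.

Put $\mathcal O=\{P\not\le C_{n-k}\}$. Lemma \ref{lem:cell}(c) gives
\begin{equation}\label{eq:exchange}
w(\F\cap\mathcal O)\le128k(1-x),\qquad\text{while}\qquad w(\mathcal S\setminus\F)\ge Q(1-x).
\end{equation}
If $J$ is balanced, then $(\F\setminus\mathcal O)\cup\mathcal S$ is an EKR-set of type $J$. As $\F$ is maximum and $k=o(Q)$, \eqref{eq:exchange} forces $x=1$. Hence $\F\cap\mathcal O=\emptyset$, and then $\mathcal S\subseteq\F$.

If $J$ is not balanced, then $n-k\notin J$. So $\F$ has the same density in $X_{n-k}(P)$ as in the larger cell $X_{n-k+1}(P)\subseteq\mathcal O$. Hence $w(\F\setminus\mathcal S)\le2w(\F\cap\mathcal O)$. Now $w(\F)\ge w(\mathcal S)$ and \eqref{eq:exchange} force $x=1$ and $\F=\mathcal S$.
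\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that there is no counterexample with $Q$ large. Otherwise take a sequence of counterexamples $\F$ with $Q\to\infty$, each with the smallest possible $n$ for its pair $(q,k)$. If $n=2k$ is bounded, then $q\to\infty$, and the chambers extending the flags of $\F$ form an EKR-set of mass at least $[k]$. By Theorem \ref{thm:HLM}, $\F$ is a star or a dual star. So we may assume that we are in one of the regimes (I), (II), (III).

\medskip
\textbf{Case 1.} $w(\F^\circ)=o(Q)$.

Since $w(\F)\ge Q$, we are in regime (III), and Lemma \ref{lem:heavy}(c) shows that $\{1,n-1\}\subseteq J$. From $Q\le w(\F)\le s(n)+w(\F^\circ)$ we get $w(\F^\circ)=o(n)$. By Proposition \ref{prop:stair}, $\F$ is a staircase, a contradiction.

\medskip
\textbf{Case 2.} $w(\F^\circ)/Q$ is bounded away from $0$.

Duality preserves cascades and staircases, so we may assume the conclusion of Proposition \ref{prop:star}. If $J$ is not balanced or $n=2k$, then $\F$ is a star. Otherwise, by Lemma \ref{lem:numbers}(a), $\F$ consists of the star of $P$ and the full preimage of a maximum EKR-set $\F'$ of type $J'$ in $V/P$. By the minimality of $n$, the set $\F'$ is a cascade or a staircase. If it is a cascade, then so is $\F$.

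So $\F'$ is a staircase. Then $\{1,n-1\}\subseteq J$ and $s(n-1)\ge c(n-1)\ge[k]$, which gives $n\ge Q$. By \eqref{eq:c} and Lemma \ref{lem:numbers}(b),
\[
c(n)-c(n-1)\le[k]\Big(\frac Q{Q-1}-1-\rho_{n-1}\Big)\le[k]\Big(\frac1{Q(Q-1)}+q^{k+2-n}\Big)=o(1).
\]
Therefore
\[
w(\F)=c(n)+\rho_n\big(s(n-1)-c(n-1)\big)\le s(n-1)+o(1).
\]
But $s(n)-s(n-1)\to1$ by Lemma \ref{lem:numbers}(c). So $\F$ is smaller than a staircase, a contradiction.

\medskip
Only finitely many pairs $(q,k)$ remain. Fix one of them, let $\{1,n-1\}\subseteq J$ and let $n\to\infty$. This is regime (III), and Lemma \ref{lem:heavy}(b) with $w^*=Q$ gives $w(\F^\circ)=O(1)$. By Proposition \ref{prop:stair}, $\F$ is a staircase for all large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A. Blokhuis and A. E. Brouwer. Cocliques in the Kneser graph on line-plane flags in PG$(4,q)$. \emph{Combinatorica} 37 (2017), 795--804.

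\bibitem{BBG} A. Blokhuis, A. E. Brouwer and \c{C}. G\"uven. Cocliques in the Kneser graph on the point-hyperplane flags of a projective space. \emph{Combinatorica} 34 (2014), 1--10.

\bibitem{BBS} A. Blokhuis, A. E. Brouwer and T. Sz\H{o}nyi. Maximal cocliques in the Kneser graph on point-plane flags in PG$(4,q)$. \emph{European J. Combin.} 35 (2014), 95--104.

\bibitem{Brouwer} A. E. Brouwer. The eigenvalues of oppositeness graphs in buildings of spherical type. In \emph{Combinatorics and Graphs}, Contemp. Math. 531, Amer. Math. Soc., 2010.

\bibitem{DMM} J. De Beule, S. Mattheus and K. Metsch. An algebraic approach to Erd\H{o}s-Ko-Rado sets of flags in spherical buildings. \emph{J. Combin. Theory Ser. A} 192 (2022). arXiv:2007.01104.

\bibitem{Ed1} J. Edmonds. Minimum partition of a matroid into independent subsets. \emph{J. Res. Nat. Bur. Standards} 69B (1965), 67--72.

\bibitem{Ed2} J. Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards} 69B (1965), 73--77.

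\bibitem{EKL} D. Ellis, G. Kindler and N. Lifshitz. An analogue of Bonami's lemma for functions on spaces of linear maps, and 2-2 games. \emph{Proceedings of STOC} 2023.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.

\bibitem{EvKL} S. Evra, G. Kindler and N. Lifshitz. Polynomial Bogolyubov for special linear groups via tensor rank. arXiv preprint, 2024.

\bibitem{FW} P. Frankl and R. M. Wilson. The Erd\H{o}s-Ko-Rado theorem for vector spaces. \emph{J. Combin. Theory Ser. A} 43 (1986), 228--236.

\bibitem{Gowers} W. T. Gowers. Quasirandom groups. \emph{Combin. Probab. Comput.} 17 (2008), 363--387.

\bibitem{H1} P. Heering. On the largest independent sets in the Kneser graph on chambers of PG$(4,q)$. arXiv:2405.20891.

\bibitem{H2} P. Heering. Cocliques in the Kneser graph on $(n-1,n)$-flags of PG$(2n,q)$. arXiv:2603.09769.

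\bibitem{HLM} P. Heering, J. Lansdown and K. Metsch. Maximum Erd\H{o}s-Ko-Rado sets of chambers and their antidesigns in vector-spaces of even dimension. arXiv preprint, June 2024.

\bibitem{Hsieh} W. N. Hsieh. Intersection theorems for systems of finite vector spaces. \emph{Discrete Math.} 12 (1975), 1--16.

\bibitem{IK} F. Ihringer and A. Kupavskii. Structure of $t$-intersecting families of vector spaces. arXiv:2605.02698.

\bibitem{KZ} A. Kupavskii and D. Zakharov. Spread approximations for forbidden intersections problems. \emph{Adv. Math.} 445 (2024).

\bibitem{MW} K. Metsch and D. Werner. Maximal cocliques in the Kneser graph on plane-solid flags in PG$(6,q)$. \emph{Innov. Incidence Geom.} 18 (2020), 39--55.

\end{thebibliography}

\end{document}
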